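# Field identification fixed points in diagonal coset theories at admissible level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resolve the fixed points of the diagonal cosets $\mathfrak g_k\oplus\mathfrak g_l/\mathfrak g_{k+l}$ for every simple Lie algebra $\mathfrak g$, every positive integer $l$ and every principal admissible level $k\neq0$. For fractional $k$ these theories are in general non-unitary. Field identification is implemented by combining diagram automorphisms with twisting functors. The resolved characters and a unitary $S$-matrix are expressed through orbit Lie algebras. We also prove that the resolved spaces are irreducible and pairwise inequivalent, without assuming that the coset algebra is rational.

## 1 Introduction

In the coset construction [1], the branching spaces are the first candidates for the irreducible modules of the coset algebra. Some of them vanish, some are isomorphic, and those fixed by an identification current are reducible. Schellekens and Yankielowicz [2] proposed a rule for splitting these fixed points. For diagonal cosets at positive integer levels, Fuchs, Schellekens and Schweigert [3] realized the splitting as an eigenspace decomposition. They computed the characters and the $S$-matrix from twining characters [4], and left open whether the eigenspaces are irreducible and inequivalent.

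Non-unitary minimal models arise when one level is fractional. Kac and Wakimoto [5] determined the branching functions in that case. Mathieu, Sénéchal and Walton [7] found the field identifications among these functions, setting fixed points aside.

Irreducibility has been established in type $A$ at integer level in the setting of conformal nets [8], and in vertex algebra settings under the hypothesis that the coset algebra is rational [9,10]. For simply laced $\mathfrak g$ and $l=1$ it follows from the identification of the coset with a $W$-algebra [11], but then there are no fixed points.

Two obstacles appear at fractional level. A diagram automorphism no longer maps ordinary modules to ordinary modules, so the maps of [3] are not available. Moreover, without unitarity it is not even clear that branching spaces are completely reducible.

We remove the first obstacle by moving the branching spaces into non-ordinary modules on which the stabilizers do act. For the second, we regard the modes of the large algebra as an algebra in the fusion category of the diagonal subalgebra. Counting homomorphisms by Frobenius reciprocity and a centralizer follows [8,10], and the passage to invariants is modelled on quantum Galois theory [23]. Our argument needs no tensor category of coset modules.

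Section 2 fixes the setting and states the result. Section 3 implements field identification, and section 4 computes the characters and the $S$-matrix. Irreducibility is proved in section 5. Examples and open questions follow in sections 6 and 7. The appendix verifies the properties of the $S$-matrix.

## 2 Embeddings and diagram automorphisms

### 2.1 Diagonal embeddings at admissible level

Let $\mathfrak g$ have highest root $\theta$ with $|\theta|^2=2$, Weyl vector $\rho$, dual Coxeter number $h$ and lacing number $r^\vee$. The root, weight, coroot and coweight lattices satisfy $P^\vee\subset P$, $r^\vee P\subset P^\vee$ and $r^\vee Q\subset Q^\vee$. Let $P^j_+$ be the set of dominant weights with $(\lambda,\theta)\le j$.

Fix integers $l,u\ge1$ and $p\ge h$ with $\gcd(u,r^\vee p)=1$, and put
$$k=-h+p/u,\qquad p'=p+lu,\qquad n=l+h,\qquad m=p'-h .$$
We assume $k\ne0$, so that $m\ge2$. For simply laced $\mathfrak g$ this covers all non-zero admissible levels. The setting of [3] is $u=1$.

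Ordinary modules of the simple vertex algebra $L_k(0)$ are completely reducible, and the simple ones are the $L_k(\lambda)$ with $\lambda\in P_+^{p-h}$ [12]. Put $V=L_k(0)\otimes L_l(0)$ and $U_\nu=L_{k+l}(\nu)$. By [5], for $\mu\in P^l_+$,
$$H_{\lambda\mu}:=L_k(\lambda)\otimes L_l(\mu)=\bigoplus_{\nu\in P^m_+}U_\nu\otimes B_t,\qquad t=(\lambda,\mu;\nu).\tag{2.1}$$
The branching spaces $B_t$ are modules over the commutant $C$ of $U=U_0$ in $V$. We write $\dot L_j$ and $\dot c$ for its Virasoro generators and central charge. A triple is *allowed* if $\lambda+\mu-\nu\in Q$; otherwise $B_t=0$.

Let $W=\bar W\ltimes Q^\vee$ and $\tilde W=\bar W\ltimes P^\vee=W\rtimes Z$, where $Z$ is the stabilizer of the fundamental alcove $A$. We write $J(v)=\bar w_Jv+\omega_J$ for $J\in Z$. The group $\tilde W$ acts on weights $\lambda$ of level $j$ through $v=\lambda/j$. The *identification group* $Z$ acts on allowed triples by
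$$Jt=(J\lambda,J^u\mu;J\nu).$$
Since $J(\lambda+\rho)\equiv\lambda+\rho+p\,\omega_J \pmod Q$, we have:
$$J\lambda\equiv\lambda \pmod Q\quad\Longrightarrow\quad\text{the order of $J$ divides $r^\vee p$, and so is prime to } u.\tag{2.2}$$
Hence the stabilizer $Z_t$ consists of the elements that fix each of $\lambda,\mu,\nu$. Let $\mathcal A^J$ be the set of allowed triples fixed by $J$.

### 2.2 Orbit Lie algebras

An element $J\in Z$ acts on the affine Lie algebra as a diagram automorphism. It induces maps $\Omega_J:L(\Lambda)\to L(J\Lambda)$, normalized on highest weight vectors. For $J\Lambda=\Lambda$, inserting $\Omega_J$ into the character gives the twining character $\mathrm{ch}^J$.

Let $E_J$ be the fixed affine subspace of $J$. Let $\mathfrak a$ be its direction, $r=\dim\mathfrak a$, and $\mathrm{pr}$ the orthogonal projection to $\mathfrak a$. Put $\Gamma=\mathrm{pr}\,Q^\vee$ and $\hat\Gamma=\mathrm{pr}\,P^\vee$. The dual of $\Gamma$ is $\Gamma^*=P\cap\mathfrak a$. We use the following facts from [4,14].

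**(F1)** The centralizer $W^J$ is the Weyl group of the orbit Lie algebra. It acts on $E_J\cong\mathfrak a$ as an affine reflection group $\check W\ltimes\Gamma$, with alcove $A\cap E_J$ and sign character $\epsilon=\det|_{\mathfrak a}$. Each $K\in Z$ acts as an element of $\check W\ltimes\hat\Gamma$ with translation part $\varpi_K=\mathrm{pr}\,\omega_K$.

**(F2)** There is a point $o\in E_J$ such that the $J$-fixed weights of integer level $j$, if there are any, form the set $jo+\Gamma^*$. One can take $\mathrm{pr}\,o=0$ unless $J\neq1$ and $\mathfrak g$ is $B_i$ or $C_{2i}$. In those cases $\Gamma=\Gamma^*=\mathbb Z^r$, the group $\check W$ consists of the signed permutations, and $\mathrm{pr}\,o=(\frac12,\dots,\frac12)$. We take $o$ as the origin of $E_J$. At such a level $j$ one has $j\hat\Gamma\subset\Gamma^*$.

**(F3)** A Verma module has twining character $e^{\Lambda+\rho}/D_J$, where $D_J=\sum_{w\in W^J}\epsilon(w)e^{w\rho}$. For integrable modules, $\mathrm{ch}^JL(\mu)=D_J^{-1}\sum_{w\in W^J}\epsilon(w)e^{w(\mu+\rho)}$.

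For an affine weight $\Xi$ of level $j$ write $\langle\Xi\rangle=|\Xi|^2/2j$. The twining string functions are
$$c^\mu_\xi=\sum_\Xi\mathrm{tr}\big(\Omega_J\,|\,L_l(\mu)_\Xi\big)\,q^{\langle\mu+\rho\rangle-\langle\rho\rangle-\langle\Xi\rangle},\qquad \xi\in\Gamma^*,\quad q=e^{2\pi i\tau},$$
where $\Xi$ runs over the affine weights with finite part $lo+\xi$. By (F3) they are invariant under $\check W\ltimes l\Gamma$, and $c^{K\mu}_{K\xi}=c^\mu_\xi$ for $K\in Z$.

To a $J$-fixed triple we attach the vectors
$$x=\lambda+\rho-po,\qquad y=\mu+\rho-no,\qquad z=\nu+\rho-p'o$$
in $\Gamma^*$, and we put $\check\rho=\rho-ho$. Finally define
$$s^{j,u}_{xx'}=|\Gamma^*/j\Gamma|^{-1/2}\sum_{w\in\check W}\epsilon(w)\,e^{-2\pi i\,u(wx,x')/j},\qquad S_{\mu\mu'}=s^{n,1}_{yy'}\big/s^{h,1}_{\check\rho\check\rho}.$$
The last denominator is a phase. By (F3) and Poisson summation, $S$ is the Kac–Peterson matrix of the normalized twining characters at level $l$.

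### 2.3 The result

**Theorem.** *Let $t$ be an allowed triple.*

**(a)** *The group $Z_t$ acts on $B_t$ by $C$-module automorphisms $\phi_J$. For every character $\psi$ of $Z_t$, the eigenspace $B_{t,\psi}$ is a non-zero irreducible $C$-module. One has $B_{Kt}\cong B_t$ for $K\in Z$. When $t$ runs through representatives of the $Z$-orbits, the $B_{t,\psi}$ are pairwise inequivalent.*

**(b)** *The character of $B_{t,\psi}$ is $\chi_{t,\psi}=|Z_t|^{-1}\sum_{J\in Z_t}\overline{\psi(J)}\,b^J_t$, where*
$$b^J_t=\sum_{w\in\check W\ltimes p'\Gamma}\epsilon(w)\,q^{|p'x-p\,wz|^2/2lpp'}\;c^\mu_{wz-x}.\tag{2.3}$$

**(c)** *Under $\tau\mapsto-1/\tau$ these characters transform with the matrix*
$$\mathcal S_{(t,\psi),(t',\psi')}=\frac{|Z|}{|Z_t||Z_{t'}|}\sum_{J\in Z_t\cap Z_{t'}}\overline{\psi(J)}\,\mathcal S^J_{tt'}\,\psi'(J),\qquad \mathcal S^J_{tt'}=s^{p,u}_{xx'}\,S_{\mu\mu'}\,\overline{s^{p',u}_{zz'}}.\tag{2.4}$$
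*This matrix is symmetric and unitary. Together with the diagonal matrix $\mathcal T$ of phases $e^{2\pi i(\dot L_0-\dot c/24)}$ it generates a representation of $SL(2,\mathbb Z)$.*

For $u=1$, parts (b) and (c) are the formulas of [3]. For $J=1$, (2.3) is the branching function of [5].

## 3 Branching spaces and field identification

### 3.1 Transport of branching spaces

Let $\Lambda$ and $\Lambda'$ be the affine highest weights of $L_k(\lambda)$ and $U_\nu$. Their integral real roots are the $\alpha+ju\delta$ with $j\in\mathbb Z$. So their integral Weyl group is $W_u=\bar W\ltimes uQ^\vee$, with alcove $uA$.

Call $g\in\tilde W$ *good* if $g^{-1}A\subset uA$, and let $\bar g\in Z$ be its class. We claim that for good $g$
$$L(g\cdot\Lambda)\otimes L_l(\bar g\mu)=\bigoplus_\nu L(g\cdot\Lambda')\otimes B_t\tag{3.1}$$
with the same $C$-modules $B_t$ as in (2.1). No wall of $W_u$ separates $A$ from $g^{-1}A$. Hence $g$ is a product of an element of $Z$ and of simple reflections $s_i$, each non-integral for the weight on which it acts. It suffices to treat these factors.

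For $s_i$ we use Arkhipov's twisting functor. It sends $L$ to $L[f_i^{-1}]/L$, with the action twisted by the Tits automorphism. For non-integral $s_i$ it takes $L(\Lambda)$ to $L(s_i\cdot\Lambda)$ (see [13]).

Apply this functor with the diagonal generator $f=f_i^{(1)}+f_i^{(2)}$. Since $f_i^{(2)}$ is locally nilpotent on $L_l(\mu)$,
$$(L(\Lambda)\otimes L_l(\mu))[f^{-1}]=L(\Lambda)[(f_i^{(1)})^{-1}]\otimes L_l(\mu).$$
This is again a $V$-module, because $\mathrm{ad}f$ is locally nilpotent on the modes of $V$. As $C$ commutes with $f$, the localization affects only the first factors in (2.1).

Twisting by a Tits automorphism or by an element of $Z$ replaces $Y(v,\zeta)$ by $Y(\gamma\Delta(\beta,\zeta)v,\zeta)$. Here $\gamma$ lies in the diagonal adjoint group, and $\Delta$ is Li's operator [15] for a diagonal coweight $\beta$. Both operators act on $V=\bigoplus_\pi U_\pi\otimes C_\pi$, where $C_\pi=B_{(0,0;\pi)}$, only through the factors $U_\pi$. Both fix $C$ pointwise. This proves (3.1).

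The same operations act on chiral vertex operators. These are the maps $\Phi:U_\pi\otimes L(\Lambda'_1)\to\overline{L(\Lambda')}$, the bar denoting algebraic completion, that satisfy $[a_j,\Phi(e)]=\sum_{i\ge0}\binom ji\Phi(a_ie)$ for $a\in\mathfrak g$.

An automorphism acts on them invertibly, through $\gamma\Delta(\beta,1)$ on $U_\pi$. For the localization, write $[f,\Phi(e)]=\Phi(\partial e)$ with $\partial$ locally nilpotent. The rule
$$\Phi(e)f^{-j}=\sum_{i\ge0}\tbinom{j+i-1}{i}f^{-j-i}\,\Phi(\partial^ie)$$
extends $\Phi$ to the localizations, and it passes to the quotients. If the result is zero, the extension takes values in $\overline{L(\Lambda')}$. Then $\Phi$ takes values in $\bigcap_jf^j\overline{L(\Lambda')}=0$. So each operation is injective on chiral vertex operators.

Now write the vertex operator of $V$, between the summands $\nu_1$ and $\nu$ of (2.1), as $\sum_i\Phi_i\otimes\mathcal Y^i$ with the $\Phi_i$ a basis. Our operations change only the $\Phi_i$, and keep them linearly independent. Therefore the *coupling space*
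$$\mathcal C_\pi(\nu_1,\nu)=\mathrm{span}\{\mathcal Y^i\}\subset\mathrm{Hom}\big(C_\pi\otimes B_{(\lambda,\mu;\nu_1)},\overline{B_t}\big)$$
is the same in (2.1) and in (3.1).

### 3.2 Identification of branching spaces

The element $g_J(v)=\bar w_Jv+u\,\omega_J$ stabilizes $uA$, so it is good. Its class is $J^u$, and it sends $\lambda,\nu$ to $J\lambda,J\nu$. Thus (3.1) gives
$$B_{Jt}\cong B_t.\tag{3.2}$$
Since $J$ has finite order, the injections above also show that the fusion coefficients of $U$ obey $\mathcal N_{\pi,J\nu_1}^{J\nu}=\mathcal N_{\pi\nu_1}^{\nu}$. Taking $\nu_1=0$ we find that
$$U_{J0}\ \text{is invertible for every }J\in Z.\tag{3.3}$$

### 3.3 The action of the stabilizer

Let $Z_0\subset Z$ consist of the elements of order prime to $u$. By (2.2) it contains every $Z_t$. Its fixed subspace $E_0$ contains the barycentre of $A$ and the point $|Z_0|^{-1}\sum_{J\in Z_0}J(0)$.

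A root that is constant on $E_0$ therefore has its value in $|Z_0|^{-1}\mathbb Z\setminus\mathbb Z$. Hence $uE_0$ lies in no wall, and it meets some open alcove $g^{-1}A\subset uA$ with $g\in W$. This alcove is stable under all $g_J$ with $J\in Z_0$, so
$$g\,g_J\,g^{-1}=J^u\qquad(J\in Z_0).\tag{3.4}$$
We fix this $g$ from now on.

If $J$ fixes $\lambda$ and $\mu$, then $J^u$ fixes $g\cdot\Lambda$ and $\mu$. So $\Omega_{J^u}\otimes\Omega_{J^u}$ acts on (3.1), and it commutes with $C$. On each summand it has the form $\Omega_{J^u}\otimes\phi_J$, with
$$\phi_J:B_{(\lambda,\mu;\nu)}\to B_{(\lambda,\mu;J\nu)}.$$
These maps satisfy $\phi_J\phi_K=\phi_{JK}$, and they define the action in part (a). By section 3.1,
$$\phi_J\,\mathcal C_\pi(\nu_1,\nu)\,\phi_J^{-1}=\mathcal C_\pi(J\nu_1,J\nu).\tag{3.5}$$

We need to know how $g$ acts on $uE_J$ for $J\in Z_t$. Let $W_\perp\subset W$ be the subgroup that preserves $\mathrm{pr}\,v$ for all $v$. It is the affine Weyl group of the roots orthogonal to $\mathfrak a$.

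By the argument just given, neither $E_J$ nor $uE_J$ lies in a wall of $W_\perp$. Thus $J^u$ and $g_J$ each stabilize an alcove of $W_\perp$. They both preserve $\mathrm{pr}$, and they have the same class in $Z$. Hence $g_0g_Jg_0^{-1}=J^u$ for the element $g_0\in W_\perp$ that matches the two alcoves.

Now $(u-1)\,\mathrm{pr}\,o\in\Gamma$, because $u$ is odd whenever $\mathrm{pr}\,o\ne0$. After multiplying $g_0$ by an element of $W^J$, we therefore have
$$g_0(uo+v)=o+v\quad(v\in\mathfrak a),\qquad g\in W^Jg_0.\tag{3.6}$$
At level $l$ this gives $l(u-1)o\in Q$. So a $J$-fixed triple is allowed exactly when
$$x+y-z-\check\rho\in Q.\tag{3.7}$$

## 4 Fixed point characters and $S$-matrices

### 4.1 Twining branching functions

Let $J\in Z_t$, and let $W_u^J$ be the centralizer of $g_J$ in $W_u$. We first show that
$$\mathrm{ch}^{J^u}L(g\cdot\Lambda)=D_J^{-1}\sum_{w\in W_u^J}\epsilon(w)\,e^{gw(\Lambda+\rho)},\tag{4.1}$$
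and likewise for $\Lambda'$.

The admissible module $L(g\cdot\Lambda)$ has a BGG resolution [13]. Its terms are the Verma submodules $M(gw\cdot\Lambda)\subset M(g\cdot\Lambda)$ with $w\in W_u$, and its differentials are signed inclusions. By (3.4), $\Omega_{J^u}$ permutes these submodules as $J$ permutes $W\cong W_u$.

Any two systems of signs for this complex differ by sign changes of the summands. So $\Omega_{J^u}$ becomes a chain map after multiplication by signs $\eta(w)$. These depend only on the Coxeter system and its automorphism.

If $w$ is fixed, then $\Omega_{J^u}$ fixes the singular vector of weight $gw\cdot\Lambda$. Indeed, that vector is obtained from a product of Shapovalov elements. Its image in the abelianization $\mathbb C[f_0,f_1,\dots]$ of $U(\hat{\mathfrak n}_-)$ is a non-zero monomial [16], and a monomial of invariant weight is invariant.

The coefficient of $w$ in the Lefschetz sum is thus $(-1)^{\ell(w)}\eta(w)$. It is the same as for an integrable module, where it equals $\epsilon(w)$ by (F3). Since $J^u$ and $J$ generate the same group, (4.1) follows.

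Take twining characters in (3.1), multiply by $D_J$, and compare the coefficients of $e^{g(\Lambda'+\rho)}$. The trace of $\phi_J$ on the highest weight vectors of weight $g\cdot\Lambda'$ is
$$\sum_{w\in W_u^J}\epsilon(w)\,\mathrm{tr}\big(\Omega_J\,|\,L_l(\mu)_{g\Xi_w}\big),\qquad \Xi_w=w(\Lambda'+\rho)-\Lambda-\rho.\tag{4.2}$$
On these vectors $\dot L_0-\dot c/24$ has the value $\langle\Lambda+\rho\rangle+\langle\mu+\rho\rangle-\langle\Lambda'+\rho\rangle-\langle\rho\rangle$.

The finite part of $\Xi_w$ is $luo+wz-x$, where $w$ acts as an element of $\check W\ltimes p'\Gamma$. By (3.6) we may replace $g\Xi_w$ by a weight with finite part $lo+wz-x$. Finally,
$$\langle\Xi_w\rangle+\langle\Lambda+\rho\rangle-\langle\Lambda'+\rho\rangle=|p'x-p\,wz|^2/2lpp'.$$
Hence $\mathrm{tr}_{B_t}\,\phi_J\,q^{\dot L_0-\dot c/24}$ is given by (2.3). Orthogonality of group characters then gives part (b).

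Formula (2.3) also shows that $b^J_{Kt}=b^J_t$. Indeed, $K$ leaves the exponent unchanged and moves $wz-x$ by $K^u$, up to $\check W\ltimes l\Gamma$.

### 4.2 Computation of the $S$-matrix

Put $\hat c^\mu_\xi=\sum_{\mu'}S_{\mu\mu'}c^{\mu'}_\xi$. The theta expansion of the twining characters gives
$$c^\mu_\xi(-1/\tau)=(-i\tau)^{-r/2}\,|\Gamma^*/l\Gamma|^{-1/2}\sum_{\xi'\in\Gamma^*/l\Gamma}e^{2\pi i(\xi,\xi')/l}\,\hat c^\mu_{\xi'}(\tau).$$
We have $c^\mu_\xi=0$ unless $\xi\equiv y-\check\rho\pmod Q$. Inverting the last formula therefore yields
$$\hat c^\mu_{\xi+l\varpi}=e^{-2\pi i(y-\check\rho,\varpi)}\,\hat c^\mu_\xi\qquad(\varpi\in\hat\Gamma).\tag{4.3}$$

For $x,z\in\Gamma^*$ define
$$F^\mu_{xz}=\sum_{\gamma\in\Gamma}q^{|p'x-p(z+p'\gamma)|^2/2lpp'}\,c^\mu_{z+p'\gamma-x}.$$
It depends only on $x$ modulo $p\Gamma$ and $z$ modulo $p'\Gamma$. Assume (3.7). Poisson summation over $\gamma$ gives
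$$F^\mu_{xz}(-1/\tau)=|\Gamma^*/p\Gamma|^{-1/2}\,|\Gamma^*/p'\Gamma|^{-1/2}\sum_{(\xi,v)}f(\xi,v),$$
$$f(\xi,v)=\hat c^\mu_\xi\;q^{|lv-p'\xi|^2/2lpp'}\;e^{2\pi i[(v,z)/p'-(v-u\xi,x)/p]}.$$
Here $(\xi,v)$ runs over $\Gamma^*\times\Gamma^*$ modulo the shifts $(l\gamma,p'\gamma)$ with $\gamma\in\Gamma$. By (3.7) and (4.3), $f$ is invariant under these shifts even for $\gamma\in\hat\Gamma$.

Since $r^\vee\Gamma^*\subset\hat\Gamma$, the index of $p'\hat\Gamma$ in $\Gamma^*$ is prime to $u$. Hence multiplication by $p'$ is a bijection $\hat\Gamma/u\hat\Gamma\to\Gamma^*/u\Gamma^*$.

Let $\hat\Gamma$ act on pairs $(x',z')$ by the shifts $(p\gamma,p'\gamma)$. The map $(x',z')\mapsto(z'-x',uz')$ then induces a bijection of $\hat\Gamma$-orbits. On both sides, each $\hat\Gamma$-orbit consists of $[\hat\Gamma:\Gamma]$ orbits of $\Gamma$. We may therefore substitute $(\xi,v)=(z'-x',uz')$, and obtain
$$F^\mu_{xz}(-1/\tau)=\sum_{x'\in\Gamma^*/p\Gamma}\ \sum_{z'\in\Gamma^*/p'\Gamma}\ \sum_{\mu'}\frac{e^{-2\pi iu(x,x')/p}}{|\Gamma^*/p\Gamma|^{1/2}}\;S_{\mu\mu'}\;\frac{e^{2\pi iu(z,z')/p'}}{|\Gamma^*/p'\Gamma|^{1/2}}\;F^{\mu'}_{x'z'}(\tau).$$

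Now $b^J_t=|\check W|^{-1}\sum_{w,w'\in\check W}\epsilon(ww')F^\mu_{w'x,wz}$. After this antisymmetrization only regular orbits of $x'$ and $z'$ contribute. By (F1) and (F2) they correspond to $J$-fixed highest weights. Thus
$$b^J_t(-1/\tau)=\sum_{t'\in\mathcal A^J}\mathcal S^J_{tt'}\,b^J_{t'}(\tau).\tag{4.4}$$
The appendix shows that $\mathcal S^J_{tt'}$ is constant on $Z$-orbits. The orbit of $t'$ has $|Z|/|Z_{t'}|$ elements, and $b^J_{t'}=\sum_{\psi'}\psi'(J)\chi_{t',\psi'}$. Inserting this into (4.4) gives (2.4).

## 5 Irreducibility of the resolved fields

### 5.1 The fusion category of the subalgebra

Let $\mathcal K$ be the category of finite direct sums of the $U_\nu$. It is a semisimple vertex tensor category with twist $e^{2\pi iL_0}$ [17], and it is rigid [18]. We write $\dim$ for Frobenius–Perron dimensions and a prime for centralizers. We use the following results.

- For a fusion subcategory $\mathcal B$ of a braided fusion category $\mathcal E$, one has $\dim\mathcal B\,\dim\mathcal B'=\dim\mathcal E\,\dim(\mathcal B\cap\mathcal E')$ [20].
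- If an algebra in a fusion category has no non-zero nilpotent ideal, then all its modules in that category are semisimple [19, Theorem 7.1].

The category $\mathcal K$ is faithfully graded by $P/Q$, so its neutral part $\mathcal K_0$ has dimension $\dim\mathcal K/|Z|$. Let $X=U_\theta$. It occurs in $V$, generated by the weight one fields $l\,a^{(1)}-k\,a^{(2)}$ with $a\in\mathfrak g$. We claim:
$$\text{a simple object that centralizes $X$ is of the form }U_{J0}.\tag{5.1}$$

First consider the integer level $m$ in place of $k+l$. The vertex algebra $L_1(0)\otimes L_{m-1}(0)$ is generated over $L_m(0)$ by an adjoint field. It contains every $\nu\in Q\cap P_+^m$ [6, §2.7]. So the adjoint generates the neutral part, and by modularity its centralizer consists of the $|Z|$ simple currents $J0$.

Next we compare the fusion rules at the two levels. Write $\bar L(\sigma)$ for finite-dimensional modules and put $\sigma_0=m-(\sigma,\theta)$. By the BGG resolution, $U_\sigma$ is a Weyl module divided by the image of the Weyl module with top $\bar L(\sigma+(\sigma_0+1)\theta)$.

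Three-point blocks of Weyl modules are $\mathfrak g$-invariants. A block that descends to the simple quotient at one point descends at all points. This holds because the fields of the maximal ideal of the universal vertex algebra then decouple, and a Weyl module modulo this ideal is simple [12]. So $\mathcal N_{\theta\sigma}^{\sigma'}$ is the dimension of the kernel of a map
$$\mathrm{Hom}_{\mathfrak g}\big(\mathfrak g\otimes\bar L(\sigma),\bar L(\sigma')\big)\to\mathrm{Hom}_{\mathfrak g}\big(\mathfrak g\otimes\bar L(\sigma+(\sigma_0+1)\theta),\bar L(\sigma')\big).$$
Pairing highest weights with $\theta$ shows that the target vanishes unless $\sigma'=\sigma$ and $\sigma_0=0$, in which case it is one-dimensional. At integer level the map is onto, by the Kac–Walton formula. Thus $X\boxtimes U_\sigma$ contains every constituent that it has at integer level $m$.

The monodromy on a constituent $\sigma'$ is $e^{2\pi iu\kappa/p'}$, where
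$$\kappa=\tfrac12|\sigma'+\rho|^2-\tfrac12|\sigma+\rho|^2-h\in\tfrac1{r^\vee}\mathbb Z.$$
As $u$ is prime to $r^\vee p'$, it is trivial exactly when it is trivial for $u=1$. This proves (5.1).

By (3.3) and (5.1), the centralizer of $X$ has dimension at most $|Z|$. The dimension formula now forces
$$X\text{ generates }\mathcal K_0,\qquad \mathcal K_0\cap\mathcal K'\text{ is trivial}.\tag{5.2}$$

### 5.2 The algebra of modes

Let $H$ be a finite direct sum of modules $H_{\lambda\mu}$. Its $\dot L_0$-eigenspaces $H[s]$ are objects of $\mathcal K$. The components of $Y(\cdot,1)$ are intertwining maps of $U$-modules, so they define morphisms
$$Y_{a,s}^{s'}:V[a]\boxtimes H[s]\to H[s'].$$
We claim that in $\mathsf H=\mathrm{Hom}(V[a]\boxtimes V[b]\boxtimes H[s],H[s''])$
$$\mathrm{span}_{s'}\big\{Y_{a,s'}^{s''}(1\boxtimes Y_{b,s}^{s'})\big\}=\mathrm{span}_{d}\big\{Y_{d,s}^{s''}(Y_{a,b}^{d}\boxtimes1)\big\}.\tag{5.3}$$

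Call the two families $f_{s'}$ and $f'_d$. Let $\Psi(\zeta)$ be the product of the universal intertwining operators of $\mathcal K$ at the points $1$ and $\zeta$. Its matrix elements are analytic for $0<\zeta<1$, with convergent Puiseux expansions at both ends. Moreover, $f\mapsto f\Psi(\zeta)$ is injective on $\mathsf H$.

The matrix elements of $Y(v_1,1)Y(v_2,\zeta)$ are rational functions. Their formal expansions at $0$ and at $1$ are those of $\mathsf F\Psi$ and $\mathsf F'\Psi$, where
$$\mathsf F=\sum_{s'}\zeta^{s'-s-b}f_{s'},\qquad \mathsf F'=\sum_d(1-\zeta)^{d-a-b}\zeta^{s''-s-d}f'_d .$$
Choose $\dim\mathsf H$ matrix elements of $f\Psi$ that determine $f$ for generic $\zeta$. By Cramer's rule, $\mathsf F$ and $\mathsf F'$ are then expansions of one meromorphic $\mathsf H$-valued function on $(0,1)$. So a linear form on $\mathsf H$ kills all $f_{s'}$ exactly when it kills all $f'_d$. This proves (5.3).

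Let $\mathcal M$ be the category of families $N=(N[s])$ of objects of $\mathcal K$ equipped with morphisms $V[a]\boxtimes N[s]\to N[s']$. Its morphisms preserve $s$ and commute with these maps. The $H_{\lambda\mu}$ are simple and pairwise non-isomorphic in $\mathcal M$. An object $O\in\mathcal K$ acts on $\mathcal M$ by $N\mapsto N\boxtimes O$, with structure maps $Y\boxtimes1$, and $O^*$ acts as the adjoint functor.

*For simple $H$, the object $H\boxtimes O$ is semisimple.* For a finite set $I$ of degrees put $H_I=\bigoplus_{s\in I}H[s]$. By (5.3), the images of the $V[a]$ in $H_I\boxtimes H_I^*$ span a unital subalgebra $R_I$, and $H_I$ is a faithful simple module over it. So $R_I$ has no non-zero nilpotent ideal, and $H_I\boxtimes O$ is a semisimple $R_I$-module.

Let $N\subset H\boxtimes O$ be generated by a simple $R_{\{s\}}$-submodule, which then equals $N[s]$. A proper subobject $N'\subset N$ has $N'[s]=0$. For $I\ni s$, a complement of $N'_I$ in $N_I$ contains $N[s]$ and is therefore all of $N_I$. Hence $N'=0$. So $H\boxtimes O$ is a sum of simple objects.

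For $N\subset H\boxtimes O$ define the *vacuum part* $N_0=\bigoplus_s\mathrm{Hom}(U,N[s])$. It is a $C$-module, and
$$(H_{\lambda\mu}\boxtimes U_\nu^*)_0=B_t.$$
By (5.3), the subobject generated by a homogeneous $v\in N_0$ is the sum of the images of the maps $Y(1\boxtimes v)$. Since $\mathrm{Hom}(U,V)=C$, the vacuum part of this subobject is $Cv$.

It follows that for simple $N$ the module $N_0$ is zero or irreducible. If $N,N'$ are simple and $\varphi:N_0\to N'_0$ is a non-zero isomorphism, then $(v,\varphi v)$ generates a proper subobject of $N\oplus N'$. This subobject is the graph of an isomorphism $N\cong N'$. In particular, *every $B_t$ is completely reducible.*

### 5.3 The double commutant

We show that $D=\ker(\dot L_{-1}|_V)$ equals $U$.

The space $D$ is a vertex subalgebra contained in $V[0]$. So it is a commutative algebra in $\mathcal K_0$, and every $H[s]$ is a local $D$-module [22]. It is connected, because $D\cap C=\mathbb C\mathbf 1$. It has no non-zero nilpotent ideal, because the simple vertex algebra $V$ has no zero divisors. Thus $D$ is a connected étale algebra [19,21].

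Regard $D$ as an algebra in the Drinfeld centre of $\mathcal K$. There its local modules form a non-degenerate category of dimension $(\dim\mathcal K/\dim D)^2$ [21, Corollary 3.32]. By (5.2), induction embeds the reversed copy of $\mathcal K$ fully faithfully in this category. The local modules lying in $\mathcal K$ centralize the image, so they form a category of dimension at most $\dim\mathcal K/(\dim D)^2$. With dimensions measured in $\mathcal K$, this reads
$$\sum_{M\ \text{simple local}}(\dim M)^2\le\dim\mathcal K.\tag{5.4}$$

On the other hand, every $U_\nu$ occurs in some $H_{0\mu}$. To see this, choose $\mu$ so that $L_l(\mu)$ has an extremal weight $\Xi$ with finite part $\nu$. Take $\lambda=0$ and $\Lambda'=\Lambda+\Xi$, and use (4.2) with $J=g=1$. Both $\Lambda+\rho$ and $\Lambda'+\rho$ are regular dominant for $W_u$. So for $w\ne1$ we have $|\Xi_w|^2>|\Xi|^2$, and $\Xi_w$ is not a weight of $L_l(\mu)$. The multiplicity is therefore $1$.

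So every simple object of $\mathcal K$ lies in some simple local module. This is compatible with (5.4) only if every simple local module is simple in $\mathcal K$. In particular $D=U$.

A morphism $V\boxtimes U_\sigma\to V$ in $\mathcal M$ is determined by its restriction to $\mathbf 1\boxtimes U_\sigma$, and the image of this restriction lies in $D$. So the morphism vanishes unless $\sigma=0$. By adjunction and semisimplicity, *$V\boxtimes U_\pi^*$ is simple for every $\pi$.*

### 5.4 Non-vanishing

Let $c:U_\pi\to V[b]$ be non-zero. We claim that for each $s$
$$\text{the maps }\ Y_{b,s}^{s'}(c\boxtimes1):U_\pi\boxtimes H[s]\to H[s']\ \text{ have no common kernel as $s'$ varies.}\tag{5.5}$$

The simple object $V\boxtimes U_\pi^*$ is generated by the vector corresponding to $c$. Hence there are finitely many morphisms $e_a:U_\pi^*\to V[a]$ with
$$\sum_aY_{a,b}^0(e_a\boxtimes c)=\mathbf 1\circ\mathrm{ev}:\ U_\pi^*\boxtimes U_\pi\to V[0].$$
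Let $O$ be the common kernel in (5.5). By (5.3), $V[a]\boxtimes O$ is killed by $Y_{0,s}^s\big(Y_{a,b}^0(1\boxtimes c)\boxtimes1\big)$. Composing with the $e_a$, we find that $\mathrm{ev}\boxtimes1$ kills $U_\pi^*\boxtimes O$. By rigidity $O=0$.

Property (5.5) passes to subobjects $N\subset H\boxtimes O$. So the set of constituents of such an $N$ is closed under fusion with $X$, and hence with all of $\mathcal K_0$ by (5.2).

It follows that every simple object of $\mathcal K_0$ occurs in $V$. It also follows that for allowed $t$, every simple summand of $H_{\lambda\mu}\boxtimes U_\nu^*$ has a non-zero vacuum part. Thus $B_t\ne0$. For allowed $t,t'$, with $H=H_{\lambda\mu}$ and $H'=H_{\lambda'\mu'}$, section 5.2 now gives
$$\mathrm{Hom}_C(B_t,B_{t'})\cong\mathrm{Hom}_{\mathcal M}(H\boxtimes U_\nu^*,H'\boxtimes U_{\nu'}^*)\cong\mathrm{Hom}_{\mathcal M}(H,H'\boxtimes U_{\nu'}^*\boxtimes U_\nu).\tag{5.6}$$

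### 5.5 Counting the identifications

Suppose that $\iota:H\to H'\boxtimes U_\sigma$ is a non-zero morphism in $\mathcal M$. We show that $U_\sigma$ centralizes $X$.

Denote the braiding by $R$. The twist is a scalar on each $H[s]$, and the balancing identity gives
$$Y_{b,s}^{s'}\circ R^2=e^{2\pi i(b+s-s')}\,Y_{b,s}^{s'}.$$
The same equation holds for $H'$. On $V[b]\boxtimes H'[s]\boxtimes U_\sigma$, the monodromy of $V[b]$ with the last two factors is $(R^2\boxtimes1)\,\ell$, where
$$\ell=(R^{-1}\boxtimes1)(1\boxtimes R^2)(R\boxtimes1).$$
Comparing the two equations through $\iota$ gives $(Y^{s'}_{b,s}\boxtimes1)(\ell-1)(1\boxtimes\iota)=0$ for all $s'$.

Restrict to $X\subset V[b]$. By (5.5), $(\ell-1)(1\boxtimes\iota)=0$. Choose $s$ with $\iota|_{H[s]}\ne0$; its adjoint $H'[s]^*\boxtimes H[s]\to U_\sigma$ is surjective. Naturality of the braiding then gives $R^2=1$ on $X\boxtimes U_\sigma$.

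By (5.1) and (3.3), $U_\sigma$ is one of $|Z|$ invertible objects. For fixed $t$, each of them contributes to (5.6) for at most one $t'$, namely the one with $H'\cong H\boxtimes U_\sigma^*$ and $U_{\nu'}\cong U_\nu\boxtimes U_\sigma^*$. The contribution is one-dimensional. Hence
$$\sum_{t'}\dim\mathrm{Hom}_C(B_t,B_{t'})\le|Z|.\tag{5.7}$$

It remains to show that the $\phi_J$ with $J\in Z_t$ are linearly independent on $B_t$. Assume $Z_t\neq1$. Let $\nu_1$ be the zero or minuscule weight in $\nu+Q$. We check that no $J\ne1$ in $Z_t$ fixes $\nu_1$.

For $m\ge3$, the affine Dynkin label of $\nu_1$ at the node $0$ exceeds all the others, and $J$ moves this node. For $m=2$, a non-trivial stabilizer requires $k=l=1$ with $\mathfrak g=B_i$ or $C_{2i}$. Then $\lambda=\mu$ and $\nu_1=0$, which is not fixed.

Choose $\pi\in Q$ and a non-zero $\beta:U_\nu\to U_\pi\boxtimes U_{\nu_1}$. For homogeneous $c\in C_\pi$ and $v\in B_{(\lambda,\mu;\nu_1)}$ put
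$$\mathcal Y_\beta(c)v=\big(Y^{s'}_{b,s}(c\boxtimes v)\,\beta\big)_{s'}.$$
The maps of this form make up $\mathcal C_\pi(\nu_1,\nu)$. By (3.5) there are morphisms $\beta_J:U_\nu\to U_\pi\boxtimes U_{J\nu_1}$, with $\beta_1=\beta$, such that $\phi_J\mathcal Y_\beta(c)=\mathcal Y_{\beta_J}(c)\phi_J$.

Suppose $\sum_Ja_J\phi_J=0$ on $B_t$; we may assume $a_1\ne0$. Then for $c,v\ne0$ the image of
$$\sum_Ja_J(1\boxtimes\phi_Jv)\,\beta_J:\ U_\nu\to U_\pi\boxtimes H[s]$$
lies in the common kernel of (5.5). But this morphism is non-zero, because the weights $J\nu_1$ are distinct. This is a contradiction.

Thus $\dim\mathrm{End}_CB_t\ge|Z_t|$. By (3.2), the orbit of $t$ alone contributes at least $|Z|$ to (5.7). Therefore $\mathrm{End}_CB_t=\mathbb C[Z_t]$, and there are no homomorphisms between different orbits. Together with complete reducibility, this proves part (a).

## 6 Examples

Let $\mathfrak g=\mathfrak{sl}_N$ with $N$ prime, and let $N$ divide $p$ and $l$. There is one fixed point, the triple in which each of the three weights has all its affine Dynkin labels equal. For $J\ne1$ we have $\mathfrak a=0$ and $b_t^J=1$.

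So $B_t$ splits into one irreducible module with character $(b^1_t+N-1)/N$ and $N-1$ irreducible modules with character $(b^1_t-1)/N$. For $N=l=2$ this recovers the familiar splitting of the Ramond ground state representation of the superconformal minimal model $(p,p+2u)$.

Next take $\mathfrak g=\mathfrak{sl}_4$, $l=2$, $p=2e$ and $u$ odd. The non-trivial stabilizers have order two. Here $\Gamma=\Gamma^*$ is spanned by the unit vector $\frac12(1,-1,1,-1)$, and the non-zero twining string functions equal $1/\eta$, with $\eta$ the Dedekind function. With $e'=e+u$, formula (2.3) becomes
$$b^J_t=\frac1\eta\sum_{j\in\mathbb Z}\Big(q^{(2ee'j+e'x-ez)^2/4ee'}-q^{(2ee'j+e'x+ez)^2/4ee'}\Big),\qquad 1\le x<e,\quad 1\le z<e'.$$
The character modifications are therefore the characters of the Virasoro minimal model $(e,e')$. At $k=-8/3$ this is the Lee–Yang model.

## 7 Summary and outlook

The resolution of fixed points by orbit Lie algebras extends from positive integer levels to all non-zero principal admissible levels, including the boundary levels $p=h$. At each of these levels the resolved spaces are irreducible and inequivalent, and every isomorphism between them comes from the identification group.

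We have not shown that $C$ is rational, nor that it has no irreducible modules besides the $B_{t,\psi}$. As in [3], the $S$-matrix is derived from the characters, which need not be linearly independent. We have not proved that it also governs torus one-point functions, or that its Verlinde coefficients are non-negative integers. Admissible levels whose denominator is divisible by $r^\vee>1$ are not treated.

## A Properties of the $S$-matrix

Fix $J$ with $\mathcal A^J\ne\emptyset$. The group $Z$ acts on $E_J$ through $\bar Z=\hat\Gamma/\Gamma$. For $K\in\bar Z$,
$$s^{j,u}_{Kx,x'}=\epsilon(K)\,e^{-2\pi iu(\varpi_K,x')}\,s^{j,u}_{xx'}.$$
Taking $j=h$, $u=1$ and $x=x'=\check\rho$ gives $\epsilon(K)=e^{2\pi i(\varpi_K,\check\rho)}$. Hence for allowed $t'$, by (3.7),
$$\mathcal S^J_{Kt,t'}=e^{-2\pi iu(\varpi_K,\,x'+y'-z'-\check\rho)}\,\mathcal S^J_{tt'}=\mathcal S^J_{tt'}.$$

**Unitarity.** Orthogonality on $\Gamma^*/p\Gamma$ gives, with $x'$ running over the alcove,
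$$\sum_{x'}s^{p,u}_{xx'}\,\overline{s^{p,u}_{x''x'}}\;e^{2\pi i(x',\varpi_K)}=\sum_{K_1^u=K^{-1}}\epsilon(K_1)\,\delta_{x'',K_1x}.$$
Indeed, the left side counts with signs the $w\in\check W$ with $u(wx-x'')\equiv p\varpi_K\pmod{p\Gamma}$. This congruence forces $wx-x''\in p\hat\Gamma$, since the index of $p\hat\Gamma$ in $\Gamma^*$ is prime to $u$.

The same identity holds for $z$, and for $y$ with $u=1$. Impose (3.7) on $t'$ by averaging $e^{2\pi i(x'+y'-z'-\check\rho,\varpi_K)}$ over $\bar Z$. This gives
$$\sum_{t'\in\mathcal A^J}\mathcal S^J_{tt'}\overline{\mathcal S^J_{t''t'}}=\frac1{|\bar Z|}\sum_{K_1^u=K_2^u}\epsilon(K_1K_2)\,\delta_{t'',\,(K_1\lambda,K_1^u\mu;K_2\nu)}.$$
Lift $K_1K_2^{-1}$ to an element of $Z$ whose order divides a power of $u$. If $t$ and $t''$ are allowed, this element preserves the class of $K_2\lambda$ modulo $Q$. By (2.2) it is trivial.

So the right side is the kernel of the projector onto $Z$-invariant functions on $\mathcal A^J$, and $\mathcal S^J$ is unitary on these functions.

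The relation $b^J_t=\sum_\psi\psi(J)\chi_{t,\psi}$ is, up to a constant factor, a unitary change of basis that takes $\mathcal S$ to $\bigoplus_J\mathcal S^J$. Hence $\mathcal S$ is unitary. It is symmetric because $\mathcal S^J$ is symmetric and $\mathcal S^{J^{-1}}=\mathcal S^J$.

**Modular relations.** Let $t^*$ be the alcove representative of $(-x,-y,-z)$. We have $\check\rho^*=\check\rho$, so $2\check\rho\in Q$ and $t^*$ is allowed. Also $\mathcal S^J_{t^*t'}=\overline{\mathcal S^J_{tt'}}$. Therefore $(\mathcal S^J)^2$ is the involution $t\mapsto t^*$.

On $G=\Gamma^*/p\Gamma\oplus\Gamma^*/n\Gamma\oplus\Gamma^*/p'\Gamma$ put
$$\beta(t,t')=u(x,x')/p+(y,y')/n-u(z,z')/p'.$$
The $T$-eigenvalues are
$$\mathcal T_t=\mathcal T_0\,e^{\pi i\beta(t,t)}\,e^{2\pi i(ux+y-uz,\,o)},$$
where $\mathcal T_0$ is a constant and the last factor is a sign. This expression defines an even, $\check W^3$-invariant function on $G$ with
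$$\mathcal T_{t+t'}\,\mathcal T_0=\mathcal T_t\,\mathcal T_{t'}\,e^{2\pi i\beta(t,t')}.$$

Let $G_1\subset G$ be the coset defined by (3.7). Up to a constant,
$$(\mathcal S^J\mathcal T\mathcal S^J)_{tt''}=\sum_{w\in\check W^3}\epsilon(w)\sum_{t'\in G_1}e^{-2\pi i\beta(wt+t'',\,t')}\,\mathcal T_{t'}.$$
Since $2\check\rho\in Q$, the shift by $wt+t''$ preserves $G_1$. Completing the square therefore shows that the inner sum is a constant multiple of $\mathcal T_t^{-1}\mathcal T_{t''}^{-1}e^{-2\pi i\beta(wt,t'')}$.

Hence $(\mathcal S^J\mathcal T)^3=\gamma\,(\mathcal S^J)^2$ for a scalar $\gamma$. By (4.4), both $(\mathcal S^J\mathcal T)^3$ and $(\mathcal S^J)^2$ fix the vector $(b^J_t(\tau))_{t\in\mathcal A^J}$. This vector is not identically zero, because the twining character of (3.1) is non-zero. So $\gamma=1$, which completes part (c).
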